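\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
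\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\leg}[1]{\left(\tfrac{#1}{p}\right)}
\newcommand{\gb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\numberwithin{equation}{subsection}

\begin{document}

\title[Superspecial abelian varieties with extra automorphisms]{On the proportion of superspecial abelian varieties with extra automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic proportion, as $p\to\infty$, of polarized superspecial abelian varieties of dimension $g$, with polarization kernel $\alpha_p^{2c}$, that have an automorphism other than $\pm1$. The exponent and the leading constant are found for all $g$ and $c$, by computing volumes of centralizers in definite quaternionic unitary groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines how often a polarized superspecial abelian variety in large characteristic has extra automorphisms. Fix integers $g\geq2$ and $0\leq c\leq g/2$. For a prime $p$, let $\Lambda_{g,c}$ be the finite set of isomorphism classes of pairs $(A,\lambda)$, where $A$ is a superspecial abelian variety of dimension $g$ over $\bar\F_p$ and $\lambda$ is a polarization with kernel isomorphic to $\alpha_p^{2c}$. Let $h_{g,c}$ be its cardinality, and let $h^*_{g,c}$ be the number of its members with $\Aut(A,\lambda)\neq\{\pm1\}$. A problem in \cite[\S7]{report} asks for the sharp asymptotic order of $h^*_{g,c}/h_{g,c}$ as $p\to\infty$. Put
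\[
\delta=\delta(g,c)=\begin{cases} g+2c-1&\text{if }2c<g,\\ 2g-4&\text{if }2c=g\geq4,\\ 1&\text{if }(g,c)=(2,1).\end{cases}
\]
The answer is as follows (Theorem \ref{thm:main} adds error terms).

\begin{thm*} As $p\to\infty$, we have
\[ \frac{h^*_{g,c}}{h_{g,c}}\sim\frac{\kappa}{p^{\delta}}, \]
where $\kappa>0$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
(g,c)&\kappa\\ \hline
g\geq 2c+2,\ g\geq3&\kappa_1(g)\\
g=2c+1\geq5&\kappa_1(g)+\kappa_2(g)\\
g=2c\geq6&\kappa_2(g)\\
(2,0)&70\\
(2,1)&420+60\leg{-1}+60\leg{-3}\\
(3,1)&12222-7560\leg{-1}-3360\leg{-3}\\
(4,2)&360822
\end{array}
\]
\end{thm*}
The constants in the first three rows are $\kappa_j(g)=2I(j,g-j)v_jv_{g-j}/v_g$, where
\[
v_n=\prod_{i=1}^n\frac{|\zeta(1-2i)|}{2},\qquad I(a,b)=\sum_{t=0}^{\min(a,b)}\gb{a}{t}{4}\gb{b}{t}{4}\,|\Sp_{2t}(\F_2)|,
\]
and the brackets are Gaussian binomial coefficients. For instance, $\kappa_1(g)=(2^{2g-1}-1)/(6|\zeta(1-2g)|)$.

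The argument has two parts. We first identify $\Lambda_{g,c}$ with a genus of definite quaternion hermitian lattices. Lattices with an action of a finite group $\Gamma$ are counted by the volume of the centralizer of $\Gamma$. Both the ambient group and the centralizer vary with $p$, so we normalize all Haar measures by the reduced trace form. The factors away from $p$ are then controlled uniformly. The factor at $p$ is essentially a discriminant, which we read off from the action of $\Gamma$ on two vector spaces over $\F_{p^2}$. This attaches an exponent to each action. In the second part we find the actions of largest exponent, and compute their masses.

The pairs $(2,1)$, $(3,1)$ and $(4,2)$ will be called \emph{exceptional}. For all other pairs, almost every variety counted by $h^*_{g,c}$ has automorphism group $(\Z/2)^2$. Its extra involutions split off an elliptic curve or an abelian surface up to isogeny, and these two possibilities account for $\kappa_1$ and $\kappa_2$. When $2c=g$ the first possibility does not occur, and this explains the second line in the definition of $\delta$. For the exceptional pairs, actions of the Gaussian and Eisenstein integers also enter the main term. We have left out $g=1$, where it is classical that, for $p\geq5$, the number $h^*_{1,0}$ is $0$, $1$ or $2$ according to $p$ modulo $12$. The dimension is fixed throughout, and we claim no uniformity in $g$.

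The same computations give the first correction to the mass formula in the class number $h_{g,c}$. In particular, they give this correction for the number of irreducible components of the supersingular locus in every dimension (Corollary \ref{coro:components}).

We end with some comments on earlier work. For $g=2$, the class numbers were computed by Hashimoto and Ibukiyama (\cite{hi}), and the automorphism groups were studied by Ibukiyama, Katsura and Oort (\cite{iko}) and by Ibukiyama (\cite{ibukiyama}). Hashimoto (\cite{hashimoto3}) computed $h_{3,0}$. The order of $h^*_{g,c}/h_{g,c}$ in these cases follows from their formulas, and for $(g,c)=(2,1)$ we use two terms of the formula of \cite{hi} as an input. We are not aware of an earlier determination for general $g$ and $c$. The mass of $\Lambda_{g,c}$ for arbitrary $c$ is due to Harashita (\cite{harashita}). Counting automorphisms through masses of centralizers is the method of the Eichler--Selberg trace formula, developed for these groups by Hashimoto (\cite{hashimoto}); see also \cite{grosspollack}. The idea of comparing masses to show that most lattices have no extra automorphisms appears in Bannai's work on unimodular lattices of growing rank (\cite{bannai}).

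\subsection{Organization of the paper} Section \ref{sec:lattices} translates the problem into the language of lattices, and gives an exact formula for the mass of lattices with an involution (Proposition \ref{prop:involutions}). Section \ref{sec:actions} contains the estimate for arbitrary group actions (Proposition \ref{prop:estimate}) and the masses needed for the exceptional pairs (Proposition \ref{prop:cm}). Section \ref{sec:main} compares the exponents and proves the theorem. Section \ref{sec:remarks} concerns class numbers.

\subsection*{Notation and conventions} We put $m=g-2c$ and $k=\bar\F_p$. Implied constants depend only on $g$. We let $N=|\GL_{2g}(\F_3)|$, which is divisible by $6$, and we always assume that $p\nmid N$. The \emph{mass} of a finite set of isomorphism classes is the sum of $1/|\Aut|$ over the set. We write $\Trd$ for the reduced trace, $\Phi_n$ for the $n$-th cyclotomic polynomial, and
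\[ \gb{n}{t}{q}=\prod_{i=1}^t\frac{q^{n-t+i}-1}{q^i-1}. \]

\section{Lattices and masses}\label{sec:lattices}

\subsection{Superspecial abelian varieties} Let $E$ be a supersingular elliptic curve over $k$. Then $\cO=\End(E)$ is a maximal order in the quaternion algebra $B$ ramified at $p$ and $\infty$. Write $\cO_p=\Z_{p^2}\oplus\Z_{p^2}\Pi$, where $\Pi^2=-p$ and $\Pi a=\bar a\Pi$ for $a\in\Z_{p^2}$.

By a lattice we mean a right $\cO$-lattice $L$ with a positive definite $\cO$-valued hermitian form $\langle\,,\rangle$. Its dual is denoted by $L^\#$. There is only one positive definite hermitian $B$-space of each dimension. For $\ell\neq p$, Morita equivalence identifies hermitian $\cO_\ell$-lattices of rank $g$ with alternating $\Z_\ell$-lattices of rank $2g$, compatibly with duals.

We recall the following facts (see \cite{iko}, \cite{harashita} and \cite{iky}). The functor $\Hom(E,-)$ identifies $\Lambda_{g,c}$, preserving automorphism groups, with the set of classes of lattices of rank $g$ such that $L^\#/L\cong(\cO_p/\Pi)^{2c}$. These lattices form one genus, whose mass is
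\begin{equation}\label{eqn:harashita}
M(c,m)=v_g\gb{g}{2c}{p^2}\prod_{i=1}^{m}\left(p^i+(-1)^i\right)\prod_{i=1}^c\left(p^{4i-2}-1\right).
\end{equation}
This also holds for $g=1$. We call $x=(c,m)$ the \emph{shape} of these lattices. It follows from (\ref{eqn:harashita}) that
\begin{equation}\label{eqn:D}
M(x)=v_g\,p^{D(x)}\left(1+O(p^{-1})\right),\qquad D(x)=2c^2+4cm+\frac{m(m+1)}{2}.
\end{equation}
The finite group $\Aut(L)$ embeds in $\Sp_{2g}(\Z_3)$, and hence in $\GL_{2g}(\F_3)$ by Minkowski's lemma. Thus its order divides $N$.

\subsection{The lattice at $p$} Let $L\in\Lambda_{g,c}$. We have $L_p^\#\Pi\subset L_p$, and we put
\[ V=L_p^\#/L_p,\qquad Y=L_p/L_p^\#\Pi. \]
These are $\F_{p^2}$-vector spaces of dimensions $2c$ and $m$. The form $\langle\,,\rangle$ induces a non-degenerate hermitian form on $Y$. The form $\Pi\langle\,,\rangle$ induces a non-degenerate bilinear form on $V$. It is alternating, because $\langle y,y\rangle\in\Q_p\cap\Pi^{-1}\cO_p=\Z_p$ for $y\in L_p^\#$. Let
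\[ \bar G=\Res_{\F_{p^2}/\F_p}\Sp(V)\times\Un(Y), \]
a reductive group over $\F_p$, and let $V'$ be the Frobenius twist of $V$.

Let $R$ be the ring of $B_p$-linear endomorphisms of $L_p\otimes\Q$ which preserve $L_p$ and $L_p^\#$, and let $J$ be its radical. Both are stable under the adjoint involution $*$, and $\Aut(L_p)=\{u\in R:u^*u=1\}$.

\begin{lemma}\label{lemma:local}
\begin{enumerate}[(i)]
\item We have $R/J=\End(V)\times\End(Y)$, and the dual of $R$ for the form $\Trd(XX')$ is $p^{-1}J$.
\item The map $\Aut(L_p)\to\bar G(\F_p)$ is surjective, and its kernel is a pro-$p$ group.
\item On a finite subgroup of $\Aut(L_p)$ of order prime to $p$, the function $\Trd$ is the Brauer character of $V\oplus V'\oplus Y\oplus Y^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof} The ring $R$ is the hereditary order of the chain $\dots\supset L_p^\#\supset L_p\supset L_p^\#\Pi\supset\cdots$, which gives the description of $R/J$. After an unramified extension of $\Z_p$, it becomes an order of integral matrices which are block upper triangular modulo $p$. For such an order, the formula for the dual is checked on matrix units. This proves (i).

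The kernel in (ii) lies in $1+J$. If $u\in R$ lifts an element of $\bar G(\F_p)$, then $u^*u\in1+J$, and $u(u^*u)^{-1/2}$ is a unitary lift. The binomial series converges because $p$ is odd.

For (iii), note that $L_p$ is free of rank $2g$ over $\Z_{p^2}$, and that $\Trd$ is the trace on this module. The filtration
\[ L_p\supset L_p^\#\Pi\supset L_p\Pi\supset pL_p^\#\supset pL_p \]
has quotients $Y$, $V'$, the Frobenius twist of $Y$, and $V$. The hermitian form identifies the third one with $Y^\vee$.
\end{proof}

\subsection{Involutions} Let $S_2$ be the mass of the pairs $(L,\gamma)$ with $L\in\Lambda_{g,c}$ and $\gamma\in\Aut(L)$ such that $\gamma^2=1$ and $\gamma\neq\pm1$. It can be computed by the classical method of gluing along discriminant groups.

\begin{prop}\label{prop:involutions} We have
\[ S_2=\sum_{x_1+x_2=x}I(g_1,g_2)M(x_1)M(x_2). \]
The sum is over ordered pairs of non-zero shapes $x_i=(c_i,m_i)\in\Z_{\geq0}^2$, and $g_i=2c_i+m_i$.
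\end{prop}
\begin{proof} Let $L_1$ and $L_2$ be the sublattices on which $\gamma$ acts by $1$ and by $-1$. Their orthogonal sum agrees with $L$ at every odd prime. In particular, their completions at $p$ have shapes $x_1$ and $x_2$ with sum $x$.

At the prime $2$ we pass to alternating lattices. There $L$ is self-dual, so its projection to the span of $L_i$ is $L_i^\#$, and this lies in $\frac12L_i$. Hence $L/(L_1\oplus L_2)$ is the graph of an isometry between the two discriminant groups, which are symplectic $\F_2$-spaces of some dimension $2t\leq2\min(g_1,g_2)$. Conversely, each of the $|\Sp_{2t}(\F_2)|$ isometries defines an overlattice which is self-dual at $2$ and stable under $\gamma$. The mass for given $(x_1,x_2,t)$ is therefore $|\Sp_{2t}(\F_2)|$ times the product of the masses of the genera of $L_1$ and $L_2$.

The genus of $L_i$ differs from the genus of shape $x_i$ only at $2$. There its stabilizer is a parahoric subgroup with reductive quotient $\Sp_{2t}\times\Sp_{2g_i-2t}$, in place of $\Sp_{2g_i}(\Z_2)$. A Borel subgroup of $\Sp_{2n}(\F_2)$ has index $\prod_{j=1}^n(4^j-1)$. Comparing both stabilizers with an Iwahori subgroup, we find that the genus of $L_i$ has mass $\gb{g_i}{t}{4}M(x_i)$. It remains to sum over $t$.
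\end{proof}

\section{Lattices with a group action}\label{sec:actions}

Throughout this section, $\Gamma$ is a finite group of order dividing $N$. A \emph{$\Gamma$-lattice} is a pair $(L,\iota)$ with $L\in\Lambda_{g,c}$ and $\iota:\Gamma\to\Aut(L)$ a homomorphism. We put $W=L\otimes\Q$, and we let $H$ be the algebraic group of automorphisms of $(W,\iota)$. It is the unitary group of the algebra with involution $\End_B(W)^\Gamma$, whose center is a product of subfields of $\Q(\zeta_N)$. The group $H(\R)$ is compact. Over $\bar\Q$, the group $H$ is a product of general linear, symplectic and orthogonal groups. If $\Gamma$ is abelian there are no orthogonal factors, so $H$ is connected. The same holds for the centralizer $\bar G^\Gamma$.

\subsection{Types and exponents} We regard $V$, $V'$ and $Y$ as representations of $\Gamma$ over $k$. They are semisimple, and $V$ and $V'$ are self-dual.

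\begin{dfn} The \emph{type} of $(L,\iota)$ is the pair of isomorphism classes of $V$ and $Y$. Its \emph{exponent} is
\begin{equation}\label{eqn:d}
d=\tfrac12\dim(V\otimes V')^\Gamma+\dim\big((V\oplus V')\otimes Y\big)^\Gamma+\dim(\Sym^2Y)^\Gamma.
\end{equation}
\end{dfn}
There are $O(1)$ types. The type determines the character $\Trd\circ\iota$, by Lemma \ref{lemma:local}. The trivial action has exponent $D(x)$.

\begin{lemma}\label{lemma:dim} We have $\dim H-\dim\bar G^\Gamma=2d$.
\end{lemma}
\begin{proof} The Lie algebra of a symplectic group is the symmetric square of its standard representation. By Lemma \ref{lemma:local} (iii),
\[ \dim H=\dim\big(\Sym^2(V\oplus V'\oplus Y\oplus Y^\vee)\big)^\Gamma. \]
On the other hand, $\Lie\bar G\otimes k=\Sym^2V\oplus\Sym^2V'\oplus(Y\otimes Y^\vee)$. Now subtract, using that a representation and its dual have invariants of the same dimension.
\end{proof}

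\subsection{Volumes} The form $-\Trd(XX')$ is positive definite on $\Lie H$. For a place $v$ of $\Q$, choose a basis of $\Lie H\otimes\Q_v$, with Gram determinant $\Delta$ and dual invariant form of top degree $\omega$. The Haar measure
\[ \mu_v=|\Delta|_v^{1/2}|\omega|_v \]
on $H(\Q_v)$ does not depend on the basis. Let $\rho$ be the Artin representation on the characters of the identity component $H^\circ$. It has no invariants, since $H(\R)$ is compact. Taking a rational basis and using the product formula, we see that
\[ L(1,\rho)^{-1}\mu_\infty\prod_\ell L_\ell(1,\rho)\mu_\ell \]
is the Tamagawa measure of $H^\circ(\A)$. Let $\tau(H^\circ)$ be the Tamagawa number, and let $C=\prod_\ell C_\ell$ be the stabilizer of $L$ in $H^\circ(\A_f)$. Then
\begin{equation}\label{eqn:tamagawa}
\sum_{y\in H^\circ(\Q)\backslash H^\circ(\A_f)/C}\frac{1}{|H^\circ(\Q)\cap yCy^{-1}|}
=\frac{\tau(H^\circ)L(1,\rho)}{\mu_\infty(H^\circ(\R))\prod_\ell L_\ell(1,\rho)\mu_\ell(C_\ell)}.
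\end{equation}

\begin{lemma}\label{lemma:volp} We have $\mu_p(C_p)\gg p^{-d}$. If $\Gamma$ is abelian, then $\mu_p(C_p)=p^{-d}(1+O(p^{-1}))$.
\end{lemma}
\begin{proof} Since $p\nmid2|\Gamma|$, the operator
\[ e(X)=\frac{1}{2|\Gamma|}\sum_{\gamma\in\Gamma}\iota(\gamma)(X-X^*)\iota(\gamma)^{-1} \]
preserves $R$ and $J$. It is the orthogonal projection onto $\Lie H\otimes\Q_p$. By Lemma \ref{lemma:local} (i), the lattice $eR$ has dual $p^{-1}eJ$, and $eR/eJ=\Lie\bar G^\Gamma$. Hence
\[ [p^{-1}eJ:eR]=p^{\dim H-\dim\bar G^\Gamma}=p^{2d}. \]
For a basis of $eR$ we therefore have $|\Delta|_p^{1/2}=p^{-d}$.

The unitary group scheme $\mathcal U$ of $R^\Gamma$ is smooth over $\Z_p$, because $2$ is invertible. Its Lie algebra is $eR$, and $\mathcal U(\Z_p)=\Aut(L_p,\iota)$. The map $\mathcal U(\F_p)\to\bar G^\Gamma(\F_p)$ is surjective: average a lift over $\Gamma$, and then argue as in Lemma \ref{lemma:local} (ii). The Cayley transform identifies its kernel, as a set, with $eJ/peR$. It follows that
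\[ \mu_p(\mathcal U(\Z_p))=p^{-d}\,\frac{|\mathcal U(\F_p)|}{p^{\dim H}}=p^{-d}\,\frac{|\bar G^\Gamma(\F_p)|}{p^{\dim\bar G^\Gamma}}. \]
The last fraction is $\gg1$, and it is $1+O(p^{-1})$ if $\bar G^\Gamma$ is connected. Finally, $C_p$ has index $O(1)$ in $\mathcal U(\Z_p)$, and index $1$ if $H$ is connected.
\end{proof}

\subsection{The main estimate} We use the following consequence of the formulas of Sansuc and Kottwitz (\cite{sansuc}, \cite{kottwitzell}, \cite{kottwitztam}). For a connected reductive group $H^\circ$ over $\Q$, the Tamagawa number, the cardinalities of the sets $H^1(\Q_v,H^\circ)$, and the cardinalities of the fibers of $H^1(\Q,H^\circ)\to\prod_vH^1(\Q_v,H^\circ)$ are bounded in terms of $\dim H^\circ$.

\begin{lemma}\label{lemma:genera} Up to isomorphism, the $\Gamma$-lattices of a given type lie in $O(1)$ rational pairs $(W,\iota)$. In each of these they form $O(1)$ orbits under $H^\circ(\A_f)$.
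\end{lemma}
\begin{proof} Let $S=\operatorname{Spec}\Z[1/Np]$. Over a strictly henselian local ring of $S$, the order $\cO$ splits, and a symplectic representation of $\Gamma$ is determined by its character. Thus any two $\Gamma$-lattices of the given type are isomorphic locally for the \'etale topology on $S$. Fix one of them. Its automorphism group scheme $\cH$ over $S$ is smooth, and $\cH^\circ$ is reductive. The quotient $\pi=\cH/\cH^\circ$ is finite \'etale, and its generic fiber is a product of $O(1)$ groups $\Res_{F/\Q}(\Z/2)$ with $F\subset\Q(\zeta_N)$.

Every other $\Gamma$-lattice of this type defines an $\cH$-torsor, and so a class in $H^1(S,\pi)$. This group has order $O(1)$, since each $F$ has $O(1)$ quadratic extensions unramified outside $Np$. Consider the lattices with a fixed class, and take one of them as the base point. The torsors of the others then reduce to $\cH^\circ$. By Lang's theorem, the resulting classes in $H^1(\Q,H^\circ)$ are trivial at all $\ell\nmid Np$. There are $O(1)$ such classes, which proves the first assertion.

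Now fix $(W,\iota)$, and consider two of our lattices in it. If $\ell\nmid Np$, their torsor of isomorphisms over $\Z_\ell$ is generically trivial. Its class in $H^1(\Z_\ell,\pi)$ is therefore trivial, and so is the torsor, by Lang's theorem. The same theorem gives $H(\Q_\ell)=H^\circ(\Q_\ell)\cH(\Z_\ell)$. So the two completions at $\ell$ are conjugate under $H^\circ(\Q_\ell)$.

If $\ell\mid N$, there are finitely many conjugacy classes of homomorphisms $\Gamma\to\Sp_{2g}(\Z_\ell)$. Indeed, the space of homomorphisms is compact, and the classes are open because $H^1(\Gamma,\mathfrak{sp}_{2g}(\Q_\ell))=0$. This finite set does not depend on $p$.

At $p$, Lemma \ref{lemma:local} (ii) and the Schur--Zassenhaus theorem identify conjugacy classes of homomorphisms $\Gamma\to\Aut(L_p)$ with those of homomorphisms $\Gamma\to\bar G(\F_p)$. Those of a given type are conjugate over $k$. By Lang's theorem, they form at most as many classes as $\bar G^\Gamma$ has components. Since $H^\circ(\Q_\ell)$ has index $O(1)$ in $H(\Q_\ell)$ for each $\ell\mid Np$, the second assertion follows.
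\end{proof}

\begin{prop}\label{prop:estimate} The number of isomorphism classes of $\Gamma$-lattices of a given type, of exponent $d$, is $O(p^d(\log p)^g)$. If $\Gamma$ is abelian, it is $O(p^d)$.
\end{prop}
\begin{proof} Each term on the left of (\ref{eqn:tamagawa}) is at least $1/N$. By Lemma \ref{lemma:genera}, it is enough to bound the right-hand side.

The Tamagawa number is $O(1)$. The volume at infinity depends only on $\Trd\circ\iota$, because homomorphisms to the compact symplectic group with the same character are conjugate. For $\ell\mid N$, the factor at $\ell$ depends only on the conjugacy class of $\Gamma\to\Sp_{2g}(\Z_\ell)$, so it lies in a finite set independent of $p$.

For $\ell\nmid Np$, the trace form is perfect on $\Lie\cH\otimes\Z_\ell$, which is an orthogonal direct summand of $M_{2g}(\Z_\ell)$. Thus $\mu_\ell(C_\ell)=|\cH^\circ(\F_\ell)|\ell^{-\dim H}$. The order formula for finite reductive groups gives
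\[ L_\ell(1,\rho)\mu_\ell(C_\ell)\geq(1-\ell^{-2})^g, \]
so the product over these primes is $\gg1$. The factor at $p$ is $\gg p^{-d}$ by Lemma \ref{lemma:volp}.

Finally, $\rho$ is a sum of at most $g$ representations $\Ind_F^\Q\eta$. Here $F\subset\Q(\zeta_N)$ is totally real, and $\eta$ is a non-trivial quadratic character unramified outside $Np$. They come from the unitary factors of $H$ and from the orthogonal factors of degree $2$. The standard bound for $L(1,\eta)$ in terms of the conductor gives $L(1,\rho)\ll(\log p)^g$. If $\Gamma$ is abelian there are no orthogonal factors, so $\rho$ factors through $\operatorname{Gal}(\Q(\zeta_N)/\Q)$, and $L(1,\rho)\ll1$.
\end{proof}

\subsection{Gaussian and Eisenstein actions} For $n\in\{3,4\}$, let $S_n$ be the mass of the pairs $(L,\gamma)$ with $L\in\Lambda_{g,c}$, $\gamma\in\Aut(L)$ and $\Phi_n(\gamma)=0$. Let $K=\Q(\zeta_n)$, and put $\epsilon_n=1$ if $p$ splits in $K$ and $\epsilon_n=-1$ otherwise. Thus $\epsilon_3=\leg{-3}$ and $\epsilon_4=\leg{-1}$.

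\begin{prop}\label{prop:cm} For the exceptional pairs we have the following values, up to an error $O(p^{g-2})$ for $g=2$ and $O(p^{g-1})$ for $g=3,4$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
(g,c)&S_3&S_4\\ \hline
(2,1)&(3+\epsilon_3)\,p/144&(4+\epsilon_4)\,p/96\\
(3,1)&(1-\epsilon_3)\,p^3/1296&(1-\epsilon_4)\,p^3/384\\
(4,2)&p^4/31104&17p^4/92160
\end{array}
\]
\end{prop}
\begin{proof} In the class number formula of \cite[II]{hi} for $\Lambda_{2,1}$, the contribution of the polynomial $\Phi_4^2$ and the joint contribution of $\Phi_3^2$ and $\Phi_6^2$ are
\[ \frac{(p+1)(1-\epsilon_4)}{64}+\frac{5(p-1)(1+\epsilon_4)}{192}\quad\text{and}\quad\frac{(p+1)(1-\epsilon_3)}{72}+\frac{(p-1)(1+\epsilon_3)}{36}. \]
These are $S_4$ and $2S_3$, which gives the first row.

For the other rows we compare with hermitian lattices over $\cO_K$. Let $r$ be the prime which ramifies in $K$, and let $d_K$ be the discriminant. For $\ell\neq p$, write the alternating form of $L_\ell$ as $\Tr_{K/\Q}(\phi/\sqrt{d_K})$. This identifies the pairs $(L_\ell,\gamma)$ with self-dual hermitian lattices of rank $g$ over $\cO_K\otimes\Z_\ell$. For $\ell\neq r$ there is one such lattice. For $\ell=r$ there are two hermitian spaces, distinguished by whether the determinant is a norm. Both contain self-dual lattices, since $\Z_r^\times$ contains non-norms.

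At $p$, the pair $(L_p,\gamma)$ is determined by its type, and every element of $\bar G(\F_p)$ annihilated by $\Phi_n$ occurs (see the proof of Lemma \ref{lemma:genera}). On $V$, both roots of $\Phi_n$ have multiplicity $c$. So there is one type if $m=0$. If $m=1$, the eigenvalue $z$ on $Y$ is subject to $z^{p+1}=1$, so there are $1-\epsilon_n$ types. The exponent is $3$ for $(3,1)$ and $4$ for $(4,2)$.

If there is a type, then there is a rational pair $(W,\gamma)$ with $\Phi_n(\gamma)=0$. For even $g$, take a sum of copies of $K\otimes B$, with the form induced by the norm of $K$. For $g=3$, embed $K$ in $B$. All such pairs, of any signature, are classified by $H^1(\Q,H)$, where $H$ is now a unitary group relative to $K/\Q$. By Landherr's theorem (or \cite{kottwitzell}), this set injects into $\bigoplus_vH^1(\Q_v,H)$. Its image is cut out by one parity condition, which can be adjusted freely at $r$. Hence each type occurs in exactly one positive definite pair $(W,\gamma)$. The genera of this type correspond to the classes of self-dual lattices in one hermitian space over $K_r$.

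If $g=4$, this space has determinant a norm, since the pair $(W,\gamma)$ is the sum of two copies of the pair for $(2,1)$. If $g=3$, we can make the determinant a norm by scaling the form by a unit, which changes neither automorphism groups nor measures. In both cases, our genera correspond to the genera of positive definite self-dual hermitian $\cO_K$-lattices of rank $g$.

Apply (\ref{eqn:tamagawa}) to two corresponding genera, using the form $-\Tr_{K/\Q}\Tr(XX')$ on the hermitian side. The Tamagawa numbers are both $2$. The representations $\rho$ agree, and so do the volumes at all places other than $p$. At $p$, the volume is $p^{-d}(1+O(p^{-1}))$ on one side, by Lemma \ref{lemma:volp}, and $1+O(p^{-1})$ on the other. Thus each type has mass
\[ w_g(K)\,p^d\left(1+O(p^{-1})\right), \]
where $w_g(K)$ is the mass of all positive definite self-dual hermitian $\cO_K$-lattices of rank $g$.

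In rank at most $4$, these lattices are the standard ones, together with the $\Z[i]$-structure on $E_8$, which has $46080$ automorphisms (\cite{feit}, \cite{iyanaga}, \cite{schiemann}). For $K=\Q(\zeta_3)$ we get $w_3=1/1296$ and $w_4=1/31104$. For $K=\Q(i)$ we get $w_3=1/384$ and $w_4=1/6144+1/46080=17/92160$.
\end{proof}

\section{The main theorem}\label{sec:main}

We now find the largest exponent of a non-central action, and the actions which attain it. We write $D=D(x)$, where $x=(c,m)$.

\subsection{Two inequalities} For shapes $x_i=(c_i,m_i)$, put
\[ \beta(x_1,x_2)=D(x_1+x_2)-D(x_1)-D(x_2)=4(c_1c_2+c_1m_2+c_2m_1)+m_1m_2. \]
This is bilinear, and it is at least $1$ when both shapes are non-zero. Put also
\[ f(c,m)=c^2+2cm+\frac{m(m+1)}{2}-\left\lfloor\frac{m^2}{4}\right\rfloor, \]
which is at least $1$ on non-zero shapes.

\begin{lemma}\label{lemma:ineq}
\begin{enumerate}[(i)]
\item If $x=x_1+x_2$ with $x_1$ and $x_2$ non-zero, then $\beta(x_1,x_2)\geq\delta$. Equality holds if and only if one of the $x_i$ is $(0,1)$, or one of them is $(1,0)$ and $m\leq1$.
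\item We have $f(x)\geq\delta$, with equality if and only if $(g,c)$ is exceptional.
\end{enumerate}
\end{lemma}
\begin{proof} If $m=0$ in (i), then $c\geq2$ and $\beta=4c_1c_2\geq4(c-1)=\delta$. Equality holds exactly when $c_1=1$ or $c_2=1$. If $m\geq1$, then $\delta=4c+m-1$, and we write
\[ \beta=(c_1+m_1)(c_2+m_2)+3(c_1c_2+c_1m_2+c_2m_1). \]
The first term is at least $c+m-1$, with equality only if one of the $x_i$ is $(0,1)$ or $(1,0)$. The last bracket is at least $c$. This is clear if $m_1,m_2\geq1$. If, say, $m_2=0$, then $c_2,m_1\geq1$, and the bracket is at least $c_2(c_1+1)\geq c$. Thus $\beta\geq\delta$. The two candidates for equality give $\beta=4c+m-1$ and $\beta=4c+4m-4$ respectively, and (i) follows.

For (ii), the pair $(2,1)$ has $f=\delta=1$. Otherwise, $f(x)-\delta$ equals $(c-2)^2$ if $m=0$, and $(c-1)^2$ if $m=1$. If $m\geq2$, it equals
\[ c^2+2c(m-2)+\frac{m(m-1)}{2}-\left\lfloor\frac{m^2}{4}\right\rfloor+1\geq1.\qedhere \]
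\end{proof}

\subsection{The largest exponents} For $L\in\Lambda_{g,c}$ and a subgroup $\Gamma\subset\Aut(L)$, we denote the exponent of the inclusion by $d(\Gamma)$.

\begin{prop}\label{prop:abelian} Let $\Gamma\subset\Aut(L)$ be abelian and not contained in $\{\pm1\}$. Then $d(\Gamma)\leq D-\delta$. Moreover, $d(\Gamma)\leq D-\delta-1$ unless one of the following holds:
\begin{enumerate}[(a)]
\item $\Gamma\subset\{\pm1,\pm\gamma\}$ for an involution $\gamma$;
\item $(g,c)$ is exceptional, and $\Gamma$ is generated by an element with minimal polynomial $\Phi_3$, $\Phi_4$ or $\Phi_6$.
\end{enumerate}
\end{prop}
\begin{proof} Let $\chi_1,\dots,\chi_s$ be the characters of order at most $2$ which occur in $V\oplus Y$. The multiplicity of $\chi_i$ in $V$ is even, say $2c_i$, and it is the same in $V'$. Let $m_i$ be its multiplicity in $Y$, and put $x_i=(c_i,m_i)$. The contribution of $\chi_i$ to (\ref{eqn:d}) is $D(x_i)$. Put $x_0=(c_0,m_0)=x-\sum_{i\geq1}x_i$.

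The remaining characters come in pairs $\{\chi,\chi^{-1}\}$. Let $a$ and $b$ be the multiplicities of $\chi$ in $V$ and $V'$, which are also those of $\chi^{-1}$. Let $u$ and $u'$ be the multiplicities of $\chi$ and $\chi^{-1}$ in $Y$. Summing over the pairs, we have $\sum a=\sum b=c_0$ and $\sum(u+u')=m_0$. Their total contribution to (\ref{eqn:d}) is
\begin{equation}\label{eqn:nonreal}
\sum\big(ab+(a+b)(u+u')+uu'\big)\leq c_0^2+2c_0m_0+\left\lfloor\frac{m_0^2}{4}\right\rfloor=D(x_0)-f(x_0).
\end{equation}
It follows that $d(\Gamma)$ is an integer, and that
\[ D-d(\Gamma)\geq f(x_0)+\sum_{0\leq i<j\leq s}\beta(x_i,x_j). \]

Suppose that at least two of $x_0,\dots,x_s$ are non-zero. By bilinearity and Lemma \ref{lemma:ineq} (i), the terms of the sum which involve one fixed non-zero $x_i$ already add up to at least $\delta$. There is a further positive term unless $x_0=0$ and $s=2$. In that case $\Gamma$ acts by signs on two complementary subspaces of $W$, which is (a).

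Suppose that only one of them is non-zero. As $\Gamma\not\subset\{\pm1\}$, it is $x_0=x$. Then $D-d(\Gamma)\geq\delta$ by Lemma \ref{lemma:ineq} (ii). Equality requires $(g,c)$ to be exceptional, so that $c\geq1$, and it requires equality in (\ref{eqn:nonreal}). This forces a single pair $\{\chi,\chi^{-1}\}$ to carry all of $V$, $V'$ and $Y$. Hence $\chi$ is faithful and $\Gamma$ is cyclic. The character $\Trd=g(\chi+\chi^{-1})$ is rational, so $\chi$ has order $3$, $4$ or $6$. This is (b).
\end{proof}

\begin{prop}\label{prop:nonabelian} Let $\Gamma\subset\Aut(L)$ be non-abelian. Then either $\Gamma$ has a cyclic subgroup $\Gamma_0$ with $d(\Gamma_0)\leq D-\delta-1$, or $(g,c)$ is exceptional and $d(\Gamma)\leq D-\delta-\frac12$.
\end{prop}
\begin{proof} A non-abelian group has a cyclic subgroup $\Gamma_0$ of order greater than $2$. By Proposition \ref{prop:abelian}, we can assume that $\Gamma_0$ satisfies (b). Then $m\leq1$, and
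\[ \dim(V\otimes V')^{\Gamma_0}=\dim\End_{\Gamma_0}(V)=2c^2. \]
The group $\Gamma$ embeds in $\bar G(\F_p)$, and $\Un(Y)$ is abelian, so the image of $\Gamma$ in $\Sp(V)$ is non-abelian. By the double centralizer theorem, $\End_\Gamma(V)$ is strictly smaller than $\End_{\Gamma_0}(V)$. Since $\dim\End_\Gamma(V')=\dim\End_\Gamma(V)$, the Cauchy--Schwarz inequality for multiplicities gives
\[ \dim(V\otimes V')^\Gamma=\dim\Hom_\Gamma(V,V')\leq\dim\End_\Gamma(V)\leq2c^2-1. \]
The other terms of (\ref{eqn:d}) cannot increase when $\Gamma_0$ is replaced by $\Gamma$. Thus $d(\Gamma)\leq d(\Gamma_0)-\frac12\leq D-\delta-\frac12$.
\end{proof}

\subsection{The asymptotic formula} Put $\varepsilon(p)=p^{-1/2}(\log p)^g$ if $(g,c)$ is exceptional, and $\varepsilon(p)=p^{-1}$ otherwise.

\begin{thm}\label{thm:main} Let $g\geq2$ and $0\leq c\leq g/2$, and let $\delta$ and $\kappa$ be as in Section \ref{sec:intro}. Then
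\[ \frac{h^*_{g,c}}{h_{g,c}}=\frac{\kappa}{p^\delta}\big(1+O(\varepsilon(p))\big). \]
Apart from a proportion $O(\varepsilon(p))$, the varieties counted by $h^*_{g,c}$ have automorphism group $(\Z/2)^2$ if $(g,c)$ is not exceptional, and $(\Z/2)^2$, $\Z/4$ or $\Z/6$ if it is.
\end{thm}
\begin{proof} Call a class $L$ with $\Aut(L)\neq\{\pm1\}$ \emph{typical} if $\Aut(L)$ satisfies (a) or (b) of Proposition \ref{prop:abelian}. There are $O(1)$ groups of order dividing $N$, and $O(1)$ types for each. By Propositions \ref{prop:estimate}, \ref{prop:abelian} and \ref{prop:nonabelian}, the number of non-typical classes with extra automorphisms is $O(p^{D-\delta}\varepsilon(p))$. We write $\approx$ for equality up to an error of this size.

Let $n_2$, $n_4$ and $n_6$ be the numbers of typical classes with group $(\Z/2)^2$, $\Z/4$ and $\Z/6$. The mass of the pairs $(L,\gamma)$ with $\gamma$ of a prescribed kind is the sum, over $L$, of the proportion of elements of $\Aut(L)$ of that kind. Hence
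\[ S_2\approx\frac{n_2}{2},\qquad S_4\approx\frac{n_4}{2},\qquad S_3\approx\frac{n_6}{3}, \]
where $n_4=n_6=0$ unless $(g,c)$ is exceptional. Thus
\[ h^*_{g,c}\approx2S_2+2S_4+3S_3. \]
In particular, $h^*_{g,c}=O(p^{D-\delta})$ by Propositions \ref{prop:estimate} and \ref{prop:abelian}. Since $0\leq h_{g,c}-2M(x)\leq h^*_{g,c}$ and $\delta\geq1$, formula (\ref{eqn:D}) gives $h_{g,c}=2v_gp^D(1+O(p^{-1}))$. Therefore
\begin{equation}\label{eqn:final}
p^\delta\,\frac{h^*_{g,c}}{h_{g,c}}=\frac{S_2+S_4+\frac32S_3}{v_g\,p^{D-\delta}}+O(\varepsilon(p)).
\end{equation}

By Proposition \ref{prop:involutions}, formula (\ref{eqn:D}) and Lemma \ref{lemma:ineq} (i),
\begin{equation}\label{eqn:S2}
\frac{S_2}{v_g\,p^{D-\delta}}=\sum_{\substack{x_1+x_2=x\\ \beta(x_1,x_2)=\delta}}I(g_1,g_2)\frac{v_{g_1}v_{g_2}}{v_g}+O(p^{-1}),
\end{equation}
and the same lemma lists the terms of this sum.

Suppose that $(g,c)$ is not exceptional, so that $S_3\approx S_4\approx0$. If $m\geq2$ and $g\geq3$, the sum has two terms, those with one $x_i$ equal to $(0,1)$, and it equals $\kappa_1(g)$. If $m=0$ and $g\geq6$, it has two terms, those with one $x_i$ equal to $(1,0)$, and it equals $\kappa_2(g)$. If $m=1$ and $g\geq5$, all four of these terms occur.

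For the remaining pairs we use the values $I(1,1)=7$, $I(1,2)=31$, $I(2,2)=871$ and
\[ v_1^{-1}=24,\quad v_2^{-1}=5760,\quad v_3^{-1}=2903040,\quad v_4^{-1}=1393459200. \]
For $(2,0)$, the sum in (\ref{eqn:S2}) has the single term $7v_1^2/v_2=70$. For $(2,1)$, $(3,1)$ and $(4,2)$, it equals $0$, $62v_1v_2/v_3$ and $871v_2^2/v_4$ respectively. By Proposition \ref{prop:cm}, the three contributions to (\ref{eqn:final}) are then
\[
\begin{array}{c|ccc}
(g,c)&S_2&S_4&\frac32S_3\\ \hline
(2,1)&0&240+60\epsilon_4&180+60\epsilon_3\\
(3,1)&1302&7560(1-\epsilon_4)&3360(1-\epsilon_3)\\
(4,2)&36582&257040&67200.
\end{array}
\]
Each row adds up to the stated value of $\kappa$. In every case $\kappa$ is bounded below by a positive constant, so the error term can be written in relative form, and the last assertion follows as well.
\end{proof}

\section{Remarks about class numbers}\label{sec:remarks}

\subsection{Components of the supersingular locus} Let $\mathcal S_g$ be the supersingular locus in the moduli space of principally polarized abelian varieties of dimension $g$ over $k$. By Li and Oort (\cite[Theorem 4.9]{lioort}), the number of its irreducible components is $h_{g,0}$ if $g$ is odd, and $h_{g,g/2}$ if $g$ is even. Exact formulas for $g=2$ and $g=3$ are given in \cite{hi} and \cite{hashimoto3}.

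\begin{coro}\label{coro:components} The number of irreducible components of $\mathcal S_g$ is
\begin{align*}
&2M(0,g)+\kappa_1(g)v_g\,p^{(g^2-g+2)/2}\left(1+O(p^{-1})\right)&&\text{if $g\geq3$ is odd,}\\
&2M(2,0)+383222\,v_4\,p^4\left(1+O(p^{-1})\right)&&\text{if $g=4$,}\\
&2M(g/2,0)+\kappa_2(g)v_g\,p^{g^2/2-2g+4}\left(1+O(p^{-1})\right)&&\text{if $g\geq6$ is even.}
\end{align*}
\end{coro}
\begin{proof} The class number is the mass of all pairs $(L,\gamma)$ with $\gamma\in\Aut(L)$. The elements $\pm1$ contribute $2M(x)$, and $\gamma\mapsto-\gamma$ exchanges the minimal polynomials $\Phi_3$ and $\Phi_6$. Propositions \ref{prop:estimate} and \ref{prop:abelian}, applied to cyclic groups, give
\[ h_{g,c}=2M(x)+S_2+S_4+2S_3+O(p^{D-\delta-1}), \]
where $S_3$ and $S_4$ can be absorbed in the error unless $(g,c)$ is exceptional. We conclude by (\ref{eqn:S2}) and Proposition \ref{prop:cm}. For $g=4$, the coefficient is $36582+257040+89600=383222$.
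\end{proof}

\begin{rem} The constant for $(2,0)$ can be compared with the count in \cite{iko}. There are asymptotically $p^2/288$ unordered products of supersingular elliptic curves, and $p^2/48$ superspecial curves of genus $2$ whose reduced automorphism group has order $2$. Since $h_{2,0}\sim p^3/2880$, these make up a proportion asymptotic to $70/p$, in agreement with Theorem \ref{thm:main}. They are the terms $t=0$ and $t=1$ of $I(1,1)=1+6$.
\end{rem}

\end{document}
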